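\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\pD}{\partial_{\D}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\Oml}{\Omega_\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Curvature of level curves via the Schwarz--Pick Lemma]{Curvature of holomorphic level curves via the Schwarz--Pick Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30F45, 30C80, 30C45, 52A10}


\keywords{hyperbolic curvature, level curve, Schwarz--Pick Lemma, radius of convexity.}

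\begin{abstract}
We give short, self-contained proofs of the sharp bounds of Iancu and Nechita for the hyperbolic curvature of the curves $1-|f(z)|^2=\la(1-|z|^2)$, $\la\ge1$, and $|z|=r|f(z)|$, $0<r<1$, where $f$ is a holomorphic self-map of the unit disc. In each case we read off an exact formula for the curvature from an equation of the curve, and the bounds reduce to $|H'(0)|\le1-|H(0)|^2$ for one explicit function $H$. No result on hyperbolic convexity is used. The rigidity theorem for the curve $|z|=|f(z)|$ and the radius of convexity $\frac1{\sqrt2}$ follow as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $f$ be a holomorphic self-map of the unit disc $\D$, let $\la\ge1$, and assume that $f(0)\neq0$ if $\la=1$. Then the origin belongs to the open set
$$\Oml(f):=\left\{z\in\D:\frac{1-|f(z)|^2}{1-|z|^2}<\la\right\},$$
which for $\la=1$ is $\Om(f):=\{z\in\D:|z|<|f(z)|\}$. This set is hyperbolically convex. For $\la=1$, this was conjectured by Mej\'ia and Pommerenke \cite{MejPom} and proved by Solynin \cite{Sol}; the general case is due to Efraimidis and Gumenyuk \cite{EfrGum}. Iancu and Nechita \cite{IanNec} made these results quantitative, by finding sharp bounds for the hyperbolic curvature of the boundary. The purpose of this paper is to give simpler proofs of their bounds.

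We first fix the notation. For $c\in\D$, let $T_c\in\Aut(\D)$ be given by
$$T_c(t)=\frac{t+c}{1+\ov ct},\quad t\in\D.$$
Let $\Om\subset\D$ be an open set whose boundary $\pD\Om$ in $\D$ is smooth near $\zeta\in\pD\Om$. We write $n$ for the inward unit normal at $\zeta$ and $k_e$ for the Euclidean curvature with respect to the inward normal. The \emph{hyperbolic curvature}, for the metric $|{\rm d}z|/(1-|z|^2)$, is
\begin{equation}
\label{kh}
k_h(\zeta,\pD\Om)=(1-|\zeta|^2)k_e(\zeta,\pD\Om)-2\re(n\ov\zeta).
\end{equation}
It is invariant under $\Aut(\D)$, and so it equals the Euclidean curvature of $T_\zeta^{-1}(\pD\Om)$ at $0$.

Our tool is the Schwarz--Pick Lemma: if $H:\D\to\ov\D$ is holomorphic, then
\begin{equation}
\label{SP}
|H'(0)|\le1-|H(0)|^2,
\end{equation}
with equality exactly when $H$ is a unimodular constant or an automorphism, and
\begin{equation}
\label{SP2}
|H(t)|\le\frac{|H(0)|+|t|}{1+|H(0)||t|},\quad t\in\D.
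\end{equation}

The four theorems below are \cite[Theorems 1.1--1.4]{IanNec}. The first two concern the sets $\Oml(f)$.

\begin{theorem}
\label{t1}
Suppose that $f:\D\to\D$ is holomorphic and $f(0)\neq0$. The hyperbolic curvature of $\pD\Om(f)$ vanishes at some point if and only if $f\in\Aut(\D)$. In that case, $\pD\Om(f)$ is a hyperbolic geodesic.
\end{theorem}

\begin{theorem}
\label{t2}
Suppose that $f:\D\to\D$ is holomorphic and $\la>1$. At each $\zeta\in\pD\Oml(f)$,
$$k_h(\zeta,\pD\Oml(f))\ge\frac{\la(\la-1)(1-|\zeta|^2)}{|\ov{f'(\zeta)}f(\zeta)-\la\zeta|}.$$
There is a point of equality if and only if $f\in\Aut(\D)$ and $\la<\frac{1+|f(0)|}{1-|f(0)|}$. In that case, equality holds along all of $\pD\Oml(f)$.
\end{theorem}

In \cite{IanNec}, both are deduced from a general lower bound \cite[Theorem 2.1]{IanNec}. That bound is obtained by expressing the curvature through a second derivative of $|f(z)|^2-\la|z|^2$ along a geodesic, and then importing the computation of this derivative from the proof of \cite[Theorem 3.1]{EfrGum}. In Section \ref{sec2}, we keep the auxiliary function of \cite{EfrGum}, but we describe the level curve by the reciprocals of $1-|z|^2$ and $1-|f(z)|^2$. A single expansion then replaces both computations, and it also gives an upper bound. Theorems \ref{t1} and \ref{t2} are derived in Section \ref{sec3}.

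In Section \ref{sec4}, we turn to the two-sided estimate for the curves $|z|=r|f(z)|$.

\begin{theorem}
\label{t3}
Suppose that $f:\D\to\ov\D$ is holomorphic, $f(0)\neq0$, $r\in(0,1)$ and $\zeta\in\p\Om(rf)$. Put $C=\big|r^2\ov{f'(\zeta)}f(\zeta)-\zeta\big|\frac{1-|\zeta|^2}{|\zeta|^2}$. Then
$$\frac{1-r}{1+r}\,C+\frac{2(1-r^2)}{rC}\le k_h(\zeta,\p\Om(rf))\le\frac{1+r}{1-r}\,C-\frac{2(1-r^2)}{rC},$$
and both bounds are sharp.
\end{theorem}

The proof in \cite{IanNec} combines three results: the fixed point function $\psi$, which is the inverse of $z/f(z)$, maps $\D$ conformally onto $\Om(f)$ \cite{MejPom}; the domain $\Om(f)$ is hyperbolically convex \cite{Sol}; and conformal maps onto such domains satisfy an inequality of Ma and Minda \cite[Theorem 5]{MaMin}. We need none of them. We show that Theorem \ref{t3} follows from \eqref{SP}, applied to one function $F$ written explicitly in terms of $f$.

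In Section \ref{sec5}, we apply \eqref{SP2} to the same function $F$ and obtain the radius of Euclidean convexity.

\begin{theorem}
\label{t4}
With the infimum taken over all holomorphic $f:\D\to\ov\D$ such that $f(0)\neq0$,
$$\inf_f\,\sup\{r\in(0,1):\Om(rf)\text{ is convex}\}=\frac1{\sqrt2}.$$
\end{theorem}

We do not treat the version of Theorem \ref{t4} for arbitrary hyperbolically convex maps, or the area and perimeter estimates of \cite{IanNec}; on the area, see Remark \ref{r_area}.

\section{Two-sided bounds for the hyperbolic curvature of level curves}
\label{sec2}

We compute all curvatures by the following calculus fact.

\begin{lemma}
\label{lem}
Let $\Om\subset\D$ be open and $\zeta\in\D$. Suppose that $T_\zeta^{-1}(\Om)$ is given near $0$ by $U<0$, where $U$ is smooth and
$$U(t)=2\re(\ov Nt)+Q(t)+O(|t|^3),$$
with $N\neq0$ and $Q$ a real quadratic form. Then $\pD\Om$ is smooth near $\zeta$ and
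$$k_h(\zeta,\pD\Om)=\frac{Q(\tau)}{|N|},\quad\text{where }\tau=\frac{iN}{|N|}.$$
\end{lemma}

\begin{proof}
Since $\nabla U(0)=2N$, the curve $U=0$ is smooth near $0$, with unit tangent $\tau$ and inward normal $-N/|N|$ at $0$. Its Euclidean curvature there is $k=k_h(\zeta,\pD\Om)$, so in terms of arc length it is $t(s)=\tau s-\frac k2\frac N{|N|}s^2+O(s^3)$. Hence $0=U(t(s))=(Q(\tau)-k|N|)s^2+O(s^3)$.
\end{proof}

\begin{theorem}
\label{t0}
Suppose that $f:\D\to\D$ is holomorphic, $\la\ge1$, and $f(0)\neq0$ if $\la=1$. For $\zeta\in\pD\Oml(f)$, put
$$w=f(\zeta),\quad a=f'(\zeta)/\la,\quad N=\zeta-\ov aw.$$
Then $N\neq0$, $\pD\Oml(f)$ is smooth near $\zeta$, and $k=k_h(\zeta,\pD\Oml(f))$ satisfies
\begin{equation}
\label{main}
(1-|a|^2)(1-|w|)^2\le|N|k-(\la-1)(1-|\zeta|^2)\le(1-|a|^2)(1+|w|)^2.
\end{equation}
If $w\neq0$ and either inequality is an equality, then $f$ is a Blaschke product of degree at most $2$.
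\end{theorem}

\begin{proof}
We have $1-|w|^2=\la(1-|\zeta|^2)$, that is,
\begin{equation}
\label{level}
|\zeta|^2-|w|^2=(\la-1)(1-|\zeta|^2).
\end{equation}
As in \cite{EfrGum}, we use the Schwarz Lemma to write
$$f(T_\zeta(t))=T_w(th(t)),$$
with $h:\D\to\ov\D$ holomorphic. By the chain rule, $h(0)=a$.

Since $\zeta\neq0$, $|w|\le|\zeta|$ and $|a|\le1$, the equality $N=0$ would force $|w|=|\zeta|$ and $|a|=1$. Then $\la=1$, $h\equiv a$, $w=a\zeta$ and $f(0)=T_w(-a\zeta)=0$, which is excluded. So $N\neq0$.

For $c\in\D$, let
$$E_c(t):=\frac{1-|c|^2}{1-|T_c(t)|^2}=\frac{|1+\ov ct|^2}{1-|t|^2}=1+2\re(\ov ct)+(1+|c|^2)|t|^2+O(|t|^3).$$
Since $\la=\frac{1-|w|^2}{1-|\zeta|^2}$, the point $T_\zeta(t)$ lies in $\Oml(f)$ exactly when $U(t):=E_\zeta(t)-E_w(th(t))$ is negative. The expansion above gives
$$U(t)=2\re(\ov Nt)+\big(1+|\zeta|^2-(1+|w|^2)|a|^2\big)|t|^2-2\re\big(\ov wh'(0)t^2\big)+O(|t|^3).$$
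By Lemma \ref{lem} and \eqref{level},
$$|N|k=(\la-1)(1-|\zeta|^2)+(1-|a|^2)(1+|w|^2)-2\re\big(\ov wh'(0)\tau^2\big).$$
By \eqref{SP}, the last term has modulus at most $2|w|(1-|a|^2)$, which proves \eqref{main}. If $w\neq0$, equality on either side requires $|h'(0)|=1-|a|^2$. Then $th(t)$, and hence $f$, is a Blaschke product of degree $1$ or $2$.
\end{proof}

\begin{remark}
By \eqref{level}, the first inequality in \eqref{main} can be written as
$$k\ge\frac{\la^2(1+|\zeta|^2-2|f(\zeta)|)-|f'(\zeta)|^2(1-|f(\zeta)|)^2}{\la|\ov{f'(\zeta)}f(\zeta)-\la\zeta|},$$
which is the bound of \cite[Theorem 2.1]{IanNec}. The equality statement appears there without the condition $f(\zeta)\neq0$, but this condition is needed. When $f(\zeta)=0$, the two bounds in \eqref{main} coincide, so equality holds for every such $f$, for instance for $f\equiv0$ and $\la>1$.
\end{remark}

\section{Rigidity and the equality case}
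\label{sec3}

We recall the level curves of automorphisms (cf. \cite[Example 3.2]{EfrGum}).

\begin{example}
\label{ex}
If $f=e^{i\theta}T_c$, then $|c|=|f(0)|$ and
$$\Oml(f)=\{z\in\D:\la|1+\ov cz|^2>1-|c|^2\}.$$
For $\la=1$ and $c\neq0$, the boundary lies on the circle $|z+1/\ov c|^2=|c|^{-2}-1$, which is orthogonal to $\p\D$; thus $\pD\Om(f)$ is a hyperbolic geodesic. For $\la>1$, since $\inf_{z\in\D}|1+\ov cz|=1-|c|$, we have $\pD\Oml(f)\neq\emptyset$ exactly when $\la<\frac{1+|c|}{1-|c|}$.
\end{example}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
In Theorem \ref{t0}, we have $|a|=|h(0)|=1$ if $f\in\Aut(\D)$, and $|a|<1$ otherwise. So, by \eqref{main},
$$k_h(\zeta,\pD\Oml(f))\ge\frac{(\la-1)(1-|\zeta|^2)}{|N|},$$
with equality at every boundary point if $f\in\Aut(\D)$, and at none otherwise. Since $\la|N|=|\ov{f'(\zeta)}f(\zeta)-\la\zeta|$, both theorems follow, in view of Example \ref{ex}.
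\end{proof}

\section{A formula for the hyperbolic curvature of Jordan level curves}
\label{sec4}

Let $f$, $r$, $\zeta$ and $C$ be as in Theorem \ref{t3}. Then $0<|\zeta|=r|f(\zeta)|\le r$. Multiplying $f$ by a unimodular constant changes neither $\Om(rf)$ nor $C$, so we assume that
$$rf(\zeta)=\zeta.$$

\begin{theorem}
\label{tF}
The function
\begin{equation}
\label{F}
F(t)=t\,\frac{f(z)-rz}{z-rf(z)},\quad\text{where }z=T_\zeta(t),
\end{equation}
maps $\D$ holomorphically into $\ov\D$, and $|F(0)|=\frac{1-r^2}{rC}>0$. Moreover, $\p\Om(rf)$ is smooth near $\zeta$ and
\begin{equation}
\label{kF}
k_h(\zeta,\p\Om(rf))=\frac{r+\frac1r+2\re F'(0)}{|F(0)|}.
\end{equation}
\end{theorem}

\begin{proof}
By Rouch\'e's Theorem on the circles $|z|=\rho\in(r,1)$, the zero $\zeta$ of $z-rf(z)$ is simple and is the only one in $\D$. Thus $m(t):=t/(z-rf(z))$ is holomorphic and zero-free in $\D$. So $F$ is holomorphic, and
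$$|F(0)|=\frac{|\zeta/r-r\zeta|}{(1-|\zeta|^2)|1-rf'(\zeta)|}=\frac{1-r^2}{rC}.$$
Next,
$$|f(z)-rz|^2-|z-rf(z)|^2=(1-r^2)(|f(z)|^2-|z|^2)\le1-|z|^2.$$
Hence $|F(t)|^2\le1+\frac{1-|z|^2}{(|z|-r)^2}$ for $|z|>r$. This bound tends to $1$ as $|t|\to1$, so $|F|\le1$ by the Maximum Principle.

Finally, $t+rF(t)=(1-r^2)m(t)z$ and $F(t)+rt=(1-r^2)m(t)f(z)$. Therefore $|z|<r|f(z)|$ is equivalent to $|t+rF(t)|^2<r^2|F(t)+rt|^2$. After expanding and dividing by $r(1-r^2)$, this reads
$$2\re\big(\ov{F(t)}\,t\big)+\left(r+\frac1r\right)|t|^2<0.$$
Lemma \ref{lem}, with $N=F(0)$ and $Q(t)=\big(r+\frac1r+2\re F'(0)\big)|t|^2$, gives \eqref{kF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $d=|F(0)|$. By \eqref{SP}, $|F'(0)|\le1-d^2$, so \eqref{kF} yields
\begin{equation}
\label{kd}
\frac{(1-r)^2}{rd}+2d\le k_h(\zeta,\p\Om(rf))\le\frac{(1+r)^2}{rd}-2d.
\end{equation}
Since $d=\frac{1-r^2}{rC}$, these are the required inequalities. For $f\equiv1$ and $\zeta=r$, we have $F\equiv1$, and both are equalities.
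\end{proof}

\begin{remark}
The definition \eqref{F} says that $t/F(t)=T_r^{-1}(z/f(z))$. Thus, if the fixed point function $\psi$ of $f$ is renormalized to $T_\zeta^{-1}\circ\psi\circ T_r$, the result is again a fixed point function, namely that of $F$. This explains why the Schwarz--Pick Lemma at the origin can replace the inequality of Ma and Minda. The passage from $f$ to $F$ is in the spirit of a step of the classical Schur algorithm.
\end{remark}

\section{The radius of convexity}
\label{sec5}

In the following proof, the completion of the square and the extremal automorphism (up to a rotation) are those of \cite[Section 6]{IanNec}. The inequality quoted there from \cite{MaMin2} is replaced by \eqref{SP2}, and the extremal case is checked without inverting $z/f(z)$.

\begin{proof}[Proof of Theorem \ref{t4}]
Let $r<\frac1{\sqrt2}$ and $\zeta\in\p\Om(rf)$. We keep the notation of Section \ref{sec4} and put $x=d|\zeta|$. Taking $z=0$ in \eqref{F} gives $F(-\zeta)=\zeta/r$. So, by \eqref{SP2},
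$$\frac{|\zeta|}r\le\frac{d+|\zeta|}{1+x},\quad\text{that is,}\quad rd^2\ge x^2+(1-r)x.$$
Together with \eqref{kh} and \eqref{kd}, this gives
\begin{align*}
rd(1-|\zeta|^2)k_e(\zeta,\p\Om(rf))&\ge(1-r)^2+2rd^2-2rx\\
&\ge(1-r)^2+2x^2+2(1-2r)x\\
&=\tfrac12-r^2+2\left(x+\tfrac12-r\right)^2>0.
\end{align*}
Also, $\Om(rf)$ is connected: on a component not containing $0$, the holomorphic function $rf(z)/z$ would have modulus greater than $1$ inside and equal to $1$ on the boundary. A bounded plane domain whose boundary is smooth and has positive curvature is convex. Hence $\Om(rf)$ is convex.

For the reverse inequality, define $\alpha,s_0>0$ by $\alpha s_0=\frac12$ and $\alpha-s_0=\frac{s_0}{\sqrt2}$, so that $\alpha^2=\frac{2+\sqrt2}4<1$. Let $f(z)=\frac{\alpha-z}{1-\alpha z}$, and note that $f(s_0)=\sqrt2\,s_0$. Near the interval $(0,\alpha)$, let $L(z)=\log\frac z{f(z)}$ be the branch that is real on this interval. The function
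$$(\alpha-s)^2L''(s)=1-\left(\frac{\alpha-s}s\right)^2-\alpha^2f(s)^2$$
is strictly increasing on $(0,\alpha)$ and vanishes at $s_0$. So $L''>0$ on $(s_0,\alpha)$.

Let $r\in(\frac1{\sqrt2},1)$. Since $L(s_0)=\log\frac1{\sqrt2}$ and $L(s)\to\infty$ as $s\nearrow\alpha$, there is $s\in(s_0,\alpha)$ with $L(s)=\log r$. For small $y>0$,
$$\re L(s\pm iy)=\log r-\tfrac12L''(s)y^2+O(y^4)<\log r.$$
Thus $\Om(rf)$ contains the points $s\pm iy$ but not their midpoint $s$. So, for this $f$, the set $\Om(rf)$ is not convex for any $r\in(\frac1{\sqrt2},1)$.
\end{proof}

\begin{remark}
\label{r_area}
The upper bound $\pi r^2|f(0)|^2/(1-r^2)$ for the hyperbolic area of $\Om(rf)$, stated in \cite[Theorem 1.5]{IanNec}, does not hold in general. For $f(z)=\frac{1+4z}5$ and $r=\frac12$, it equals $\frac\pi{75}$. However, $\Om(rf)$ is then the disc with diameter $(-\frac1{14},\frac16)$, whose hyperbolic area exceeds its Euclidean area $\frac{25\pi}{1764}>\frac\pi{75}$. Theorems \ref{t1}--\ref{t4} do not depend on that estimate.
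\end{remark}

\end{document}
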